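\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sv}{\mathsf v}
\newcommand{\sq}{\mathsf q}
\newcommand{\bs}{\bar\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lip}{Lip}
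\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spectra with accidental parabolics]{Jordan and Cartan spectra with accidental parabolics and correlations for geometrically finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow and Oh found the asymptotics of the joint length and displacement spectra of a $d$-tuple of convex cocompact representations. We find them for all tuples of Zariski dense geometrically finite representations, in every interior direction of the spectrum cone. The representations need not have the same parabolic elements. The factors $T^{(d\pm1)/2}$ of Chow and Oh must then be replaced by explicit factors which depend on the direction and undergo phase transitions. For example, for a closed hyperbolic surface paired with a geometrically finite Kleinian surface group with a cusp and critical exponent $\delta$, the factor $T^{3/2}$ becomes $T^{2\delta}$ on an open cone of directions.

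This follows from a counting theorem for Jordan projections with holonomies, and for Cartan projections, of self-joinings of relatively Anosov representations with unrelated peripheral structures.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mathsf d)$ be a rank one symmetric space of noncompact type and let $\Ga<\Isom^\circ(X)$ be a Zariski dense geometrically finite group with critical exponent $\delta$. All discrete groups in this paper are torsion-free. Write $[\Ga]$ for the set of loxodromic conjugacy classes and $\ell_\ga$ for the translation length of $\ga$. By Roblin \cite{Rob},
\[
\#\{[\ga]\in[\Ga]:\ell_\ga\le T\}\sim\frac{e^{\delta T}}{\delta T}
\quad\text{and}\quad
\#\{\ga\in\Ga:\mathsf d(\ga o,o)\le T\}\sim c\,e^{\delta T}.
\]
Cusps have no effect on the shape of these formulas. We will see that they do have an effect when several representations of $\Ga$ are observed together.

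\subsection*{Correlations of spectra}
Let $X_1,\dots,X_d$ be rank one symmetric spaces with base points $o_i$, and let $\rho_i:\Ga\to G_i=\Isom^\circ(X_i)$ be discrete, faithful and Zariski dense. A loxodromic element $g\in G_i$ has a holonomy $m_g$, which is a conjugacy class in a compact group $M_i$. The \emph{spectrum cone} $\cL_\rho\subset\R^d$ is the closed cone generated by the vectors $(\ell_{\rho_i(\ga)})_i$.

For convex cocompact $\rho_i$ and $\sv\in\inte\cL_\rho$, Chow and Oh \cite[Theorem 1.1]{CO} counted the length vectors and the displacement vectors in a box of fixed size at $T\sv$. The two counts are asymptotic to constant multiples of
\begin{equation}\label{eq:CO}
e^{\delta_\rho(\sv)T}/T^{(d+1)/2}\quad\text{and}\quad e^{\delta_\rho(\sv)T}/T^{(d-1)/2}.
\end{equation}
Their theorem extends work of Schwartz and Sharp \cite{SS}; see \cite{CO2} for Anosov representations of higher rank. In the presence of cusps, Kao \cite{Kao} recently obtained the first asymptotic for pairs of cusped Hitchin representations. Kim, Oh and Pan \cite{KOP} proved local mixing, the dynamical input of \cite{CO}, for a class of relatively Anosov representations of Fuchsian groups. Both works concern type-preserving representations. We make no such assumption.

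\begin{theorem}\label{t:corr}
Let $\Ga$ be a finitely generated group and let $\rho_i:\Ga\to G_i$, $1\le i\le d$, be faithful, Zariski dense and geometrically finite. For every $\sv=(v_1,\dots,v_d)\in\inte\cL_\rho$ there are $\delta_\rho(\sv)>0$ and a function $Q_\sv(T)=T^{a}(\log T)^{b}$, given by \eqref{eq:Q}, with the following property. For all $\e_1,\dots,\e_d>0$ there are $c,c'>0$ such that, for all conjugation-invariant Borel sets $\Theta_i\subset M_i$ with null boundary, as $T\to\infty$,
\begin{align*}
\#\{[\ga]:\ 0\le\ell_{\rho_i(\ga)}-v_iT\le\e_i,\ m_{\rho_i(\ga)}\in\Theta_i\text{ for all }i\}
&\sim c\,\frac{e^{\delta_\rho(\sv)T}}{T\,Q_\sv(T)}\prod_{i}\Vol_{M_i}(\Theta_i),\\
\#\{\ga\in\Ga:\ 0\le\mathsf d(\rho_i(\ga)o_i,o_i)-v_iT\le\e_i\text{ for all }i\}
&\sim c'\,\frac{e^{\delta_\rho(\sv)T}}{Q_\sv(T)}.
\end{align*}
The ratio $c'/c$ does not depend on the $\e_i$. If $\delta_i$ is the critical exponent of $\rho_i(\Ga)$, then $\delta_\rho(\sv)\le\min_i\delta_iv_i$, and $\delta_\rho(\sv)<\frac1d\sum_i\delta_iv_i$ when $d\ge2$.
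\end{theorem}

\subsection*{Pairs of Kleinian groups}
For two representations the function $Q_\sv$ is easy to describe. For $i\in\{1,2\}$ let $i'$ be the other index. Call $i$ \emph{singular} if $\delta_i>1$ and some element of $\Ga$ is parabolic under $\rho_i$ and loxodromic under $\rho_{i'}$.

\begin{theorem}\label{t:pairs}
Suppose that $d=2$, that $X_1,X_2$ are real hyperbolic spaces of curvature $-1$, and that $\inte\cL_\rho\ne\emptyset$. For each singular $i$ there is $s_i>0$ such that the cone $\{v_{i'}\ge s_iv_i>0\}$ lies in $\inte\cL_\rho$, and on this cone $\delta_\rho(\sv)=\delta_iv_i$ and
\[
Q_\sv(T)=\begin{cases}
T^{2\delta_i-1}&\text{if }v_{i'}>s_iv_i,\\
T^{1/(2\delta_i-1)}&\text{if }v_{i'}=s_iv_i\text{ and }\delta_i<3/2,\\
(T\log T)^{1/2}&\text{if }v_{i'}=s_iv_i\text{ and }\delta_i=3/2,\\
T^{1/2}&\text{if }v_{i'}=s_iv_i\text{ and }\delta_i>3/2.
\end{cases}
\]
In all other directions of $\inte\cL_\rho$ we have $Q_\sv(T)=T^{1/2}$.
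\end{theorem}

\begin{remark}
(1) In $\PSL_2(\R)$ no index is singular. Thus \eqref{eq:CO} holds for every pair of non-elementary discrete faithful representations of a finitely generated group in $\PSL_2(\R)$.

(2) In $\PSL_2(\mathbb C)$, \eqref{eq:CO} can fail. Let $\Ga$ be a closed surface group, $\rho_1$ convex cocompact, and $\rho_2$ geometrically finite with a parabolic element. The limit set of $\rho_2(\Ga)$ is connected and is not a circle, so $\delta_2>1$ by \cite{BJ,Sul}. For $v_1>s_2v_2$ the number of conjugacy classes is therefore asymptotic to $c\,e^{\delta_2v_2T}/T^{2\delta_2}$.

(3) Geometric finiteness cannot be weakened to discreteness in Theorem \ref{t:corr}. In the fibre group of a closed hyperbolic mapping torus, every length occurs infinitely often.
\end{remark}

\subsection*{Jordan and Cartan projections in tubes}
Chow and Oh derive \eqref{eq:CO} from their main theorems on Anosov subgroups \cite[Theorems 1.4 and 1.5]{CO}. We extend these as well. Let $G=G_1\times\dots\times G_d$, $d\ge1$, where the $G_i$ are now connected semisimple real algebraic groups without compact factors. Let $MAN$ be a minimal parabolic subgroup of $G$, let $\fa=\log A$ and $r=\dim\fa$, and let $\mu,\la:G\to\fa^+$ be the Cartan and Jordan projections. An element $g$ is \emph{loxodromic} if $\la(g)\in\inte\fa^+$. It is then conjugate to $\exp(\la(g))m(g)$, where the holonomy $m(g)\in M$ is unique up to conjugacy.

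Let $\Ga$ be finitely generated. A faithful representation $\rho_i:\Ga\to G_i$ is \emph{relatively Anosov} if the following hold:
\begin{itemize}
\item $\alpha(\mu(\rho_i(\ga)))\to\infty$ as $\ga\to\infty$, for every simple root $\alpha$ of $G_i$;
\item distinct points of the limit set $\Lambda_i$ in the full flag manifold of $G_i$ are transverse;
\item $\Ga$ is hyperbolic relative to a finite family $\cP_i$ of infinite subgroups, and $\Lambda_i$ is equivariantly homeomorphic to the Bowditch boundary of $(\Ga,\cP_i)$.
\end{itemize}
In rank one this means geometrically finite, and for $\cP_i=\emptyset$ it means Anosov. We call $\Ga<G$ \emph{factorwise relatively Anosov} if each projection $\rho_i:\Ga\to G_i$ is faithful and relatively Anosov. No relation between the $\cP_i$ is assumed.

Let $\Ga$ be such a group, Zariski dense in $G$. Denote by $\cL$ its limit cone \cite{Ben}, by $\psi_\Ga$ its growth indicator \cite{Qui}, and by $M_\Ga<M$ the closed subgroup generated by its holonomies. The group $M_\Ga$ is normal and has finite index \cite{GR}. Let $\cP$ be a set of representatives for the conjugacy classes of the members of $\bigcup_i\cP_i$. A member of $\cP$ on which $\la$ does not vanish is cyclic, and we call it \emph{accidental}. Let $\cJ$ be the finite set consisting of both generators of each accidental member. For $p\in\cJ$ there is $\kappa(p)\in\fa$ with
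\begin{equation}\label{eq:kappa}
\mu(p^k)=k\la(p)+\kappa(p)\log k+O(1)\qquad(k\ge1).
\end{equation}
These facts are proved in Section \ref{s:prelim}. Let $\cD\subset\fa^*$ be the closure of the set of $\ph$ with $\sum_{\ga\in\Ga}e^{-\ph(\mu(\ga))}<\infty$. For $\ph\in\cD$ put
\begin{gather*}
J=\{p\in\cJ:\ph(\la(p))=0\},\qquad\beta_p=\ph(\kappa(p)),\\
\mathcal C_\ph=\{u\in\fa:\ph(u)\le\ph'(u)\text{ for all }\ph'\in\cD\}.
\end{gather*}

\begin{theorem}\label{t:form}
For every $\sv\in\inte\cL$ there is a unique $\ph\in\cD$ with $\sv\in\mathcal C_\ph$. It satisfies $\ph(\sv)=\psi_\Ga(\sv)>0$, and $\beta_p>2$ for all $p\in J$. There is a unique vector $\sv_0$ with $\ph(\sv_0)=\ph(\sv)$ and
$\mathcal C_\ph=\R_{\ge0}\sv_0+\sum_{p\in J}\R_{\ge0}\la(p)$.
\end{theorem}

In particular $\psi_\Ga$ is linear on $\mathcal C_\ph\cap\inte\cL$, which can have dimension greater than one. For relatively Anosov groups, by contrast, $\psi_\Ga$ is strictly concave \cite{KOZ}.

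Call $S\subset J$ \emph{independent} if the family $(\la(p))_{p\in S}$ is linearly independent. For $y\in\fa$ let $\cS(y)$ be the set of independent $S$ with $y\in\sum_{p\in S}\R_{>0}\la(p)$; thus $\cS(0)=\{\emptyset\}$. Let $b_p(T)$ be $T^{1/(\beta_p-1)}$, $(T\log T)^{1/2}$ or $T^{1/2}$ according as $\beta_p<3$, $\beta_p=3$ or $\beta_p>3$. For large $T$ define
\begin{equation}\label{eq:Q}
Q_\sv(T)=\min_{S\in\cS(\sv-\sv_0)}\ \max_{\substack{S\subset I\subset J\\ I\text{ independent}}}\ T^{(r-1-|I|)/2}\prod_{p\in S}T^{\beta_p-1}\prod_{p\in I\setminus S}b_p(T).
\end{equation}

\begin{theorem}[Jordan and Cartan spectra]\label{t:main}
Let $\Ga<G$ be Zariski dense and factorwise relatively Anosov, let $\sv\in\inte\cL$, and let $\ph$ be as in Theorem \ref{t:form}. There are $c_1,c_2>0$ such that, for every bounded Borel set $B\subset\fa$ and every conjugation-invariant Borel set $\Theta\subset M_\Ga$, both with null boundary and positive measure, as $T\to\infty$,
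\begin{align}
\#\{[\ga]\in[\Ga]:\la(\ga)\in T\sv+B,\ m(\ga)\in\Theta\}
&\sim c_1\Vol_{M_\Ga}(\Theta)\int_Be^{\ph(u)}du\cdot\frac{e^{\psi_\Ga(\sv)T}}{T\,Q_\sv(T)},\label{eq:jordan}\\
\#\{\ga\in\Ga:\mu(\ga)\in T\sv+B\}
&\sim c_2\int_Be^{\ph(u)}du\cdot\frac{e^{\psi_\Ga(\sv)T}}{Q_\sv(T)}.\label{eq:cartan}
\end{align}
\end{theorem}

\begin{corollary}\label{c:tubes}
Suppose $\|\sv\|=1$ and let $\mathsf K\subset\sv^\perp$ be compact, with nonempty interior and null boundary. Then \eqref{eq:jordan} and \eqref{eq:cartan} remain true if $T\sv+B$ is replaced on the left by the truncated tube $\{u\in\R\sv+\mathsf K:\|u\|\le T\}$, and $B$ is replaced on the right by $\R_{\le0}\sv+\mathsf K$.
\end{corollary}

Since $\beta_p>2$, we have $Q_\sv(T)=T^{(r-1)/2}$ if and only if $\sv=\sv_0$ and $\beta_p>3$ for all $p\in J$. Otherwise $Q_\sv$ has larger order. This determines exactly the directions in which the formulas of \cite{CO} remain valid. For Anosov and relatively Anosov groups $\cJ=\emptyset$, so they are valid in all interior directions. In every case the ratio of the Cartan count to the Jordan count is asymptotic to a constant times $T$. We do not obtain error terms or uniformity in $\sv$.

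\subsection*{On the proofs}
We do not use local mixing. We first construct a free subsemigroup of $\Ga$, on a countable alphabet, which codes almost all elements and conjugacy classes. The idea of cutting at renewal points comes from Ornstein--Zernike theory \cite{CIV}. The coding is exact because of the strong Behrstock inequality of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}. The estimate showing that letters are rare is a form of growth tightness; compare \cite{Yan2}.

We then give $\ga$ the weight $e^{-\ph(\mu(\ga))}$. This turns the Cartan projection of a word into a Markovian random walk on $\fa$ with drift parallel to $\sv_0$. Its steps have exponential tails, except along the rays $\R_{>0}\la(p)$, $p\in J$, where a step of size $k$ has weight about $k^{-\beta_p}$. To reach $T\sv$ rather than $T\sv_0$, the walk makes one step of size comparable to $T$ for each $p$ in some $S\in\cS(\sv-\sv_0)$. In the remaining directions it has stable and Gaussian fluctuations. This explains \eqref{eq:Q}.

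Both mechanisms are well known in probability: see \cite{AD,Gou} for stable limit theorems by transfer operators, and \cite{DDS,Ber} for big jumps of sums of independent variables. Stable laws and a transition at $\delta=3/2$ also occur in the count of closed geodesics in a homology class by Babillot and Peign\'e \cite{BP}.

\subsection*{Organization}
\begin{itemize}
\item Section \ref{s:prelim} collects facts on flags and relatively hyperbolic groups.
\item Section \ref{s:coding} constructs the coding.
\item Section \ref{s:transfer} studies the set $\cD$ and the transfer operators.
\item Section \ref{s:llt} proves a local limit theorem for words of given length.
\item Section \ref{s:count} proves Theorems \ref{t:form} and \ref{t:main} and Corollary \ref{c:tubes}.
\item Section \ref{s:app} deduces Theorems \ref{t:corr} and \ref{t:pairs}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

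From now on $\Ga<G$ is Zariski dense and factorwise relatively Anosov. We write $f\ll g$ for $f=O(g)$, and $O(n^{-\infty})$ for a quantity which is $O(n^{-j})$ for every $j$. Unnamed positive constants $c,C$ may change from line to line.

\subsection*{Flags and cocycles}
Let $G=KAN$ and $\cF=K/M$, and define the Iwasawa cocycle by $gk\in K\exp(\sigma(g,kM))N$. For each simple root $\alpha$ there is a proximal representation $V_\alpha$, with highest weight $\omega_\alpha$ and a Euclidean norm, such that:
$\log\|g\|=\omega_\alpha(\mu(g))$; the ratio of the two largest singular values of $g$ is $e^{\alpha(\mu(g))}$; and $\log\|gv\|=\omega_\alpha(\sigma(g,x))$ for a unit vector $v$ in the line attached to $x\in\cF$. The $\omega_\alpha$ form a basis of $\fa^*$. We write $\eta_0$ for the sum of the simple roots.

For $g_n\in k_n\exp(\mu(g_n))K$, write $g_n\to x$ if $k_nM\to x$ and $\alpha(\mu(g_n))\to\infty$ for all simple $\alpha$. The following facts are standard; see \cite{BQ}.
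\begin{enumerate}
\item[(L1)] Let $g_n\to x^+$ and $g_n^{-1}\to x^-$. Uniformly for $x$ in a compact set of flags transverse to $x^-$, we have $g_nx\to x^+$ and $\sigma(g_n,x)=\mu(g_n)+O(1)$. Over such a set, the derivatives of $\sigma(g_n,\cdot)$ and of the action of $g_n$ on $K=G/AN$ are bounded.
\item[(L2)] If $g_n^{-1}$ and $g_n'$ converge to transverse flags, then $\mu(g_ng_n')=\mu(g_n)+\mu(g_n')+O(1)$.
\item[(L3)] If $\sigma(gg',x)=\mu(g)+\mu(g')+O(1)$, then
\[
\mu(gg')=\sigma(g,g'x)+\mu(g')+O(e^{-\min_\alpha\alpha(\mu(g'))}).
\]
\end{enumerate}
To see (L3), work in $V_\alpha$ and put $\e=e^{-\alpha(\mu(g'))}$. The operator $g'/\|g'\|$ is $\e$-close to an operator of rank one, whose image is $O(\e)$-close to the unit vector $v'$ attached to $g'x$. Hence $\|gg'\|/\|g'\|=\|gv'\|+O(\e\|g\|)$, and $\|gv'\|\gg\|g\|$ by hypothesis.

Recall that $M=M^\circ Z(M)$ \cite[Theorem 7.53]{Kna}. We will use two results of Guivarc'h and Raugi.

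\begin{theorem}[\cite{GR}]\label{t:GR}
Let $\Ga'$ be a Zariski dense subsemigroup of $G$.
\begin{enumerate}
\item Every minimal closed $\Ga'$-invariant subset of $G/AN$ is right $M^\circ$-invariant.
\item The closed subgroup of $AM/[M,M]$ generated by the elements $\exp(\la(g))m(g)$, for loxodromic $g\in\Ga'$, has finite index.
\end{enumerate}
\end{theorem}

\subsection*{A common peripheral structure}
The following holds by \cite[Proposition 4.2 and Theorem 8.1]{ZZ}; see also \cite{CZZ}. If $\ga\ne e$ is not conjugate into a member of $\cP_i$, then $\rho_i(\ga)$ is loxodromic. Each $P\in\cP_i$ is virtually nilpotent, $\la\circ\rho_i$ vanishes on $P$, and a finite index subgroup of $\rho_i(P)$ is a cocompact lattice in the direct product of a compact subgroup and a connected unipotent subgroup of $G_i$.

In a torsion-free relatively hyperbolic group the peripheral subgroups are malnormal, and a virtually nilpotent subgroup is cyclic unless it is conjugate into one of them. Hence the members of $\cP$ are maximal virtually nilpotent subgroups of $\Ga$. If $P\in\cP$ is not conjugate to a member of $\cP_i$, it is therefore maximal cyclic with $\rho_i$-loxodromic generator, and so accidental.

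By Osin \cite{Osi}, a hyperbolic element of a torsion-free relatively hyperbolic group lies in a maximal cyclic subgroup, and this subgroup may be added to the peripheral structure. Applying this repeatedly, we see that $\Ga$ is hyperbolic relative to $\cP$. Fix a loxodromic $h\in\Ga$ which is not a proper power. Every loxodromic element of $\Ga$ is a power of such an element. Put $H=\langle h\rangle$. Then $\Ga$ is hyperbolic relative to $\cP^+=\cP\cup\{H\}$. Let $\partial$ be the corresponding Bowditch boundary.

Fix a finite symmetric generating set; distances in $\Ga$ refer to its word metric. A \emph{relative geodesic} is a geodesic in the Cayley graph obtained by adding all members of $\cP^+$ to the generating set. The labels of its edges are its \emph{syllables}. For a left coset $Y$ of a member of $\cP^+$, choose a closest point projection $\pi_Y:\Ga\to Y$, equivariantly in $Y$. For points or sets $x,x'$, let $d_Y(x,x')$ be the diameter of $\pi_Y(x)\cup\pi_Y(x')$.
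\begin{enumerate}
\item[(R1)] The $\pi_Y$ are uniformly coarsely Lipschitz. For distinct cosets $Y,Z$ and $x\in\Ga$, we have $d_Y(Z,Z)\le C$ and $\min(d_Y(x,Z),d_Z(x,Y))\le C$.
\item[(R2)] A relative geodesic from $x$ to $x'$ has at most one edge in $Y$. If it has one, this edge starts within $C$ of $\pi_Y(x)$ and ends within $C$ of $\pi_Y(x')$. Otherwise $d_Y(x,x')\le C$.
\item[(R3)] Let $x_n,x_n'\in\Ga$ converge to points of $\partial$. The limits are distinct if and only if the relative geodesics from $x_n$ to $x_n'$ have vertices at bounded distance from $e$. The group $\Ga$ acts cocompactly on pairs of distinct points of $\partial$.
\item[(R4)] The identity of $\Ga$ extends to a continuous equivariant map $\Ga\cup\Lambda_i\to\Ga\cup\partial$.
\end{enumerate}
See \cite{Sis} for (R1) and (R2), \cite{Bow} and \cite[Section 8]{Hru} for (R3), and \cite[Section 4]{Yan} or \cite[Theorem 1.1 and Lemma 2.3]{MOY} for (R4).

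\begin{lemma}\label{l:add}
If $g$ is a vertex of a relative geodesic from $e$ to $gg'$, then $\mu(gg')=\mu(g)+\mu(g')+O(1)$.
\end{lemma}

\begin{proof}
Suppose that the error tends to infinity along a sequence $(g_n,g_n')$. Then $g_n$ and $g_n'$ leave every finite set, and we may assume that $g_n^{-1}$ and $g_n'$ converge in each $\Lambda_i$. The limits are distinct by (R3) and (R4), hence transverse. This contradicts (L2).
\end{proof}

\subsection*{Peripheral subgroups}
The next lemma implies \eqref{eq:kappa}.

\begin{lemma}\label{l:power}
For $p\in\cJ$ there are $\kappa(p)\in\fa$ and rank one operators $\Pi_\alpha$ such that $p^k$ acts on $V_\alpha$ as $\pm e^{\omega_\alpha(k\la(p)+\kappa(p)\log k)}(\Pi_\alpha+o(1))$ when $k\to+\infty$.
\end{lemma}

\begin{proof}
The representation $V_\alpha$ factors through some $G_i$. If $\rho_i(p)$ is loxodromic, the claim holds with $\omega_\alpha(\kappa(p))=0$. Otherwise $p$ acts as $g\exp X$, where $g$ is elliptic, $X$ is nilpotent, and they commute. Let $j$ be maximal with $X^j\ne0$. Then $k^{-j}p^k=g^k(X^j/j!+o(1))$. Since $\alpha(\mu(p^k))\to\infty$, the operator $X^j$ has rank one, and $g$ acts on its image by $\pm1$. Put $\omega_\alpha(\kappa(p))=j$.
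\end{proof}

The following argument is adapted from Canary, Zhang and Zimmer \cite{CZZ}.

\begin{lemma}\label{l:open}
If $P\in\cP$ is not accidental, then $\{\ph\in\fa^*:\sum_{g\in P}e^{-\ph(\mu(g))}<\infty\}$ is open.
\end{lemma}

\begin{proof}
The group $P$ is peripheral for every $\rho_i$. After passing to a finite index subgroup, the unipotent parts of $\rho_i(P)$ form a lattice, isomorphic to $P$, in a connected unipotent group. By Malcev rigidity, $P$ is then a cocompact lattice in a simply connected nilpotent group with a unipotent representation $\iota$ into $G$ such that $\mu(g)=\mu(\iota(g))+O(1)$ on $P$. So the series converges if and only if $\int e^{-\ph(\mu(\iota(\exp X)))}dX<\infty$. Write $\ph=\sum t_\alpha\omega_\alpha$. The integrand is comparable to $\prod_\alpha F_\alpha(X)^{-t_\alpha/2}$, where the positive polynomial $F_\alpha(X)$ is the squared Hilbert--Schmidt norm of $\iota(\exp X)$ on $V_\alpha$. By Hironaka's theorem there is a compact modification of projective space on which the $F_\alpha$ and $dX$ are locally Laurent monomials times units. The integral is thus finite exactly when finitely many affine functions of $\ph$ are positive.
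\end{proof}

\section{Coding by a free semigroup}\label{s:coding}

\subsection*{Cuts}
Let $\cY$ be the set of left cosets of $H$ and of the accidental subgroups. Choose a generator $p$ for each of these groups, taking $h$ for $H$. For two points of a coset of $\langle p\rangle$, write $x'-x=k$ if $x'=xp^k$.

\begin{theorem}[{\cite[Section 4]{BBFS}}]\label{t:BBFS}
There are $\theta>0$ and points $e_Y(Z)\in Y$, defined equivariantly for distinct $Y,Z\in\cY$ and at bounded distance from $\pi_Y(Z)$, such that
\begin{equation}\label{eq:S}
|e_W(Z)-e_W(Y)|>\theta\quad\Longrightarrow\quad e_Y(Z)=e_Y(W).
\end{equation}
\end{theorem}

Indeed, (R1) and (R2) give the projection axioms of \cite{BBFS}. Theorem 4.1 and Lemma 4.13 there provide equivariant bounded sets $\pi'_Y(Z)$ near $\pi_Y(Z)$, with $\pi'_Y(Z)=\pi'_Y(W)$ whenever $\pi'_W(Y)\cup\pi'_W(Z)$ has large diameter. We take $e_Y(Z)=\min\pi'_Y(Z)$.

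Fix an integer $R>2\theta$. Everything below holds for all sufficiently large $R$. For $Y\ne Z$, let $\Cut(Y,Z)$ be the set of cosets $W\ne Y,Z$ of $H$ with $e_W(Z)-e_W(Y)>R$. It is finite by (R2).

\begin{lemma}\label{l:split}
If $W\in\cY$ and $|e_W(Z)-e_W(Y)|>2\theta$, then
$\Cut(Y,Z)\setminus\{W\}=\Cut(Y,W)\sqcup\Cut(W,Z)$.
\end{lemma}

\begin{proof}
If $V\in\Cut(Y,W)$, then $e_W(V)=e_W(Y)$ by \eqref{eq:S}. So $V\ne Z$, and \eqref{eq:S} gives $e_V(Z)=e_V(W)$, whence $V\in\Cut(Y,Z)$. The same applies to $V\in\Cut(W,Z)$, for which $e_W(V)=e_W(Z)$; in particular the two sets are disjoint. Conversely, let $V\in\Cut(Y,Z)\setminus\{W\}$. The point $e_W(V)$ is more than $\theta$ away from $e_W(Z)$ or from $e_W(Y)$. In the first case $e_V(Z)=e_V(W)$, so $V\in\Cut(Y,W)$. The second case is symmetric.
\end{proof}

Call $b\in\Ga\setminus H$ \emph{normal} if $e_H(bH)=e$ and $e_{bH}(H)=b$. The inverse of a normal element is normal. By equivariance, each $g\notin H$ is uniquely of the form $h^kbh^l$ with $b$ normal. Put
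\[
\cB=\{b\text{ normal}:\Cut(H,bH)=\emptyset\},\qquad\cA=\{h^kb:k>R,\ b\in\cB\}.
\]
Elements of $\cA$ are \emph{letters}, and elements of $\cA^n$, $n\ge1$, are \emph{words} of length $n$.

\begin{proposition}\label{p:free}
The letters freely generate the semigroup $\cA^+=\{h^kb:k>R,\ b\text{ normal}\}$. Two words are conjugate in $\Ga$ if and only if they are cyclic permutations of each other.
\end{proposition}

\begin{proof}
Call a sequence $(W_j)$ of cosets of $H$ a \emph{chain} if $W_j\in\Cut(W_{j-1},W_{j+1})$ for every interior index $j$. By \eqref{eq:S} and induction on $|i-j|$, its terms are distinct, and $e_{W_j}(W_i)$ equals $e_{W_j}(W_{j+1})$ for $i>j$ and $e_{W_j}(W_{j-1})$ for $i<j$. Lemma \ref{l:split} then gives
\begin{equation}\label{eq:chain}
\Cut(W_i,W_j)=\{W_l:i<l<j\}\qquad(i<j).
\end{equation}
Let $\ga=a_1\cdots a_n$ with $a_j=h^{k_j}b_j$, and put $g_j=a_1\cdots a_j$ and $Y_j=g_jH$. Then $e_{Y_j}(Y_{j-1})=g_j$ and $e_{Y_j}(Y_{j+1})=g_jh^{k_{j+1}}$. So $(Y_j)$ is a chain and $h^{-k_1}\ga$ is normal. By \eqref{eq:chain}, $\ga$ determines the sequence $(Y_j)$, and hence the $g_j$. This proves freeness.

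Conversely, let $b$ be normal and $W\in\Cut(H,bH)$. Write $e_W(H)=b'$, $e_W(bH)=b'h^k$ and $b=b'h^kb''$. Then $k>R$, the elements $b',b''$ are normal by \eqref{eq:S}, and they have fewer cuts than $b$ by Lemma \ref{l:split}. By induction, $h^jb$ is a word for every $j>R$.

For the last claim, extend the chain of $\ga$ to $j\in\Z$ by $g_{j+n}=\ga g_j$. Let $(W_j)_{j\in\Z}$ be any chain with $\ga W_j=W_{j+n'}$ for some $n'>0$. We show that $W_j\in\Cut(\ga^{-l}H,\ga^lH)$ for large $l$, so that $W_j$ is one of the $Y_i$. If $H$ is a term of $(W_j)$, this follows from \eqref{eq:chain}. Otherwise, for each $j$, the point $e_{W_j}(H)$ is more than $\theta$ away from one of $e_{W_j}(W_{j\pm1})$, and therefore
\[
e_{W_{j+1}}(H)=e_{W_{j+1}}(W_j)\quad\text{or}\quad e_{W_{j-1}}(H)=e_{W_{j-1}}(W_j).
\]
For $j<-1$ the first equality puts $W_{j+1}$ in the finite set $\Cut(H,W_0)$. So the second holds for all $j$ near $-\infty$. Symmetrically, the first holds near $+\infty$. Translating by $\ga^{\pm l}$, we get $e_{W_j}(\ga^{\pm l}H)=e_{W_j}(W_{j\pm1})$ for fixed $j$ and large $l$, as required.

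Now suppose $\ga=g\ga'g^{-1}$ with $\ga'$ a word, and let $(g_j'H)$ be the chain of $\ga'$. By the above and by symmetry, $(Y_j)$ and $(gg_j'H)$ have the same terms. By \eqref{eq:chain} they differ by a shift of the index, say by $i$. Then $gg_j'=e_{Y_{j+i}}(Y_{j+i-1})=g_{j+i}$, so $\ga'$ is a cyclic permutation of $\ga$.
\end{proof}

\subsection*{The action of words on flags}
Let $h^\pm$ be the attracting flag of $h^{\pm1}$, and let $\mathcal O$ be the cell of flags transverse to $h^-$. Fix a smooth section $\mathsf s:\mathcal O\to K$. For $x,gx\in\mathcal O$ define the cocycle $\vartheta(g,x)\in M$ by $g\mathsf s(x)\in\mathsf s(gx)\vartheta(g,x)AN$.

\begin{lemma}\label{l:flags}
There are closed balls $U^\pm$ about $h^\pm$, and a compact set $\Omega$ of flags transverse to both $h^+$ and $h^-$, such that the following holds uniformly for normal $b$. We have $bU^\pm\subset\Omega$ and $\sigma(b,\cdot)=\mu(b)+O(1)$ on $U^\pm$, and the maps $b$, $\sigma(b,\cdot)$, $\vartheta(b,\cdot)$ are Lipschitz on $U^+$.
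\end{lemma}

\begin{proof}
By (R2), a relative geodesic from a large power of $h$ to a normal element passes near $e$. By (R3), normal elements do not accumulate at the fixed point of $H$ in $\partial$. By (R4), their accumulation points in $\cF$ form a compact set of flags transverse to $h^+$ and $h^-$. The flags $bh^\pm$ are also transverse to both, because the stabilizer of that fixed point is $H$. Since normal elements are closed under inversion, (L1) gives the lemma for all but finitely many $b$. Shrinking $U^\pm$ and enlarging $\Omega$ deals with the others.
\end{proof}

Put $U=U^+$. By Lemma \ref{l:flags}, (L1) for the powers of $h$, and submultiplicativity of norms,
\begin{equation}\label{eq:hbh}
\mu(h^kbh^l)=\mu(h^k)+\mu(b)+\mu(h^l)+O(1)=\sigma(h^kbh^l,h^\pm)+O(1)
\end{equation}
for normal $b$ and $k,l\in\Z$, where $\pm$ is the sign of $l$. For large $R$, each letter $a$ maps $U^+\cup U^-$ into $U$, is $\frac12$-Lipschitz on $U$, and satisfies
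\begin{equation}\label{eq:pos}
\alpha(\sigma(a,x))\ge1\quad\text{for all simple roots $\alpha$ and all }x\in U.
\end{equation}
For words $\ga$, the maps $\sigma(\ga,\cdot)$ and $\vartheta(\ga,\cdot)$ are uniformly Lipschitz on $U$. Each word is loxodromic, with attracting flag $\ga^+\in U$, and
\begin{equation}\label{eq:word}
\la(\ga)=\sigma(\ga,\ga^+),\qquad m(\ga)=\vartheta(\ga,\ga^+),\qquad\sigma(\ga,x)=\mu(\ga)+O(1)\quad(x\in U).
\end{equation}
In particular $\mu(\ga\ga')=\mu(\ga)+\mu(\ga')+O(1)$ for all words $\ga,\ga'$.

\subsection*{Classes containing no word}
Fix $L$ much larger than $R$, and call a syllable \emph{long} if it is $h^k$ with $k>L$. For $j=0,1$, let $\cN^j$ be the set of $g\in\Ga$ such that every relative geodesic from $e$ to $g$ has at most $j$ long syllables. A product of consecutive syllables of such a geodesic is again in $\cN^j$. For a letter, (R2) shows that a long syllable can only be the edge in $H$. Thus $\cA\subset\cN^1$.

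\begin{lemma}\label{l:exc}
Every conjugacy class which meets no member of $\cP^+$ has a representative $\ga$ with $\la(\ga)=\mu(\ga)+O(1)$. If the class contains no word, this representative lies in $\cN^0$.
\end{lemma}

\begin{proof}
By (R3), choose $\ga$ so that its two fixed points in $\partial$ lie in a fixed compact set of pairs of distinct points. By (R4), its attracting and repelling flags are uniformly transverse. This gives the first claim.

Along a sequence of distinct such representatives, $\ga$ and $\ga^{-1}$ cannot converge to the same point of $\partial$, since both fixed points would then converge to it. By (R3), a relative geodesic from $\ga^{-1}$ to $\ga$ passes near $e$. By (R1) and (R2),
\[
\min(d_Y(\ga^{-1},e),d_Y(e,\ga))=O(1)\quad\text{for all }Y\in\cY.
\]
Suppose $\ga\notin\cN^0$. Then $\pi_W(\ga)-\pi_W(e)\ge L-O(1)$ for some coset $W$ of $H$, and $\ga W\ne W$. Taking $Y=W$ and $Y=\ga^{-1}W$ shows that $d_W(\ga^{-1},e)$ and $d_W(\ga,\ga^2)$ are bounded. Since $d_{\ga W}(\ga,\ga^2)$ is large, $d_{\ga W}(x,W)$ is large for some $x\in\{\ga,\ga^2\}$. By (R1), $d_W(x,\ga W)$ is bounded, and hence so is $d_W(\ga,\ga W)$. In the same way $d_W(e,\ga^{-1}W)$ is bounded. For large $L$ we obtain $e_W(\ga W)-e_W(\ga^{-1}W)>R$. With $g=e_W(\ga^{-1}W)$, this says that $g^{-1}\ga g=h^kb$ with $k>R$ and $b$ normal. So the class contains a word.
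\end{proof}

\section{Tangent forms and transfer operators}\label{s:transfer}

\subsection*{Pressure}
Given $\ph\in\fa^*$, the \emph{weight} of $g$ is $w(g)=e^{-\ph(\mu(g))}$, and the weight of a set is the sum of the weights of its elements. Since $\mu$ is additive on words up to a bounded error, the limit $\Pr(\ph)=\lim\frac1n\log w(\cA^n)\in(-\infty,\infty]$ exists, and
\begin{equation}\label{eq:Zn}
\log w(\cA^n)=n\Pr(\ph)+O(\|\ph\|).
\end{equation}
The function $\Pr$ is convex. It is lower semicontinuous, being the supremum over $n$ of $(\log w(\cA^n)-C\|\ph\|)/n$.

\begin{lemma}\label{l:D}
We have $\cD=\{\Pr\le0\}$. If $\ph\in\cD$, then $w(\cN^1)<\infty$.
\end{lemma}

\begin{proof}
Fix $b\in\cB$. For large $k$, both $h^kb$ and $h^{R+1}bh^{-k}b$ are letters, the latter by \eqref{eq:S} and Lemma \ref{l:split}. Hence $\Pr(\ph)<\infty$ implies $w(H)<\infty$. By Proposition \ref{p:free}, \eqref{eq:hbh} and \eqref{eq:Zn}, we have $w(\Ga)<\infty$ if and only if $\Pr(\ph)<0$. Also $\Pr(\ph+t\eta_0)\le\Pr(\ph)-t$ for $t>0$, by \eqref{eq:pos}. This proves the first claim.

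The set $\cD$ does not depend on $R$. So if $\ph\in\cD$, then $w(\cB')<\infty$, where $\cB'$ is defined like $\cB$ with any larger threshold $R'$. For $R'$ much larger than $L$, (R2) gives $\cN^0\subset H\cup H\cB'H$, so $w(\cN^0)<\infty$. Finally, an element of $\cN^1\setminus\cN^0$ factors along a relative geodesic as $gh^kg'$ with $g,g'\in\cN^0$, and Lemma \ref{l:add} applies.
\end{proof}

Fix $\ph\in\cD$. Every member of $\cP^+$ lies in $\cN^1$ and so has finite weight. It follows that $\ph(\la(h^{\pm1}))>0$, that $\ph(\la(p))\ge0$ for $p\in\cJ$, and that $\beta_p>1$ for $p\in J$.

For a syllable $s$, put $|s|_*=1+\log k$ if $s=p^k$ with $p\in J$ and $k\ge1$, and $|s|_*=1+\|\mu(s)\|$ otherwise. For $g\in\Ga$, let $|g|_*$ be the maximum of $\sum|s|_*$ over the relative geodesics from $e$ to $g$. There are finitely many of these, by Lemma \ref{l:add}. The same lemma gives $\ph(\mu(g))=O(|g|_*)$.

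\begin{lemma}\label{l:exp}
There is $\e>0$ with $\sum_{g\in\cN^1}w(g)e^{\e|g|_*}<\infty$.
\end{lemma}

\begin{proof}
Let $Z_q(\e)$ be the part of the sum over elements of relative length $q$. By the remarks above and Lemma \ref{l:open}, $Z_1(\e_0)<\infty$ for some $\e_0>0$. By Lemma \ref{l:add}, $Z_{q+q'}(\e)\le CZ_q(\e)Z_{q'}(\e)$ with $C$ independent of $\e$. Since $\sum_qZ_q(0)<\infty$, we have $CZ_q(0)<1$ for some $q$. By dominated convergence $CZ_q(\e)<1$ for small $\e>0$. Then $Z_n(\e)$ decays exponentially in $n$.
\end{proof}

\subsection*{Jumps}
Fix a large $k_0$. A \emph{jump} of a letter $a$, of \emph{type} $p\in J$ and \emph{size} $k>k_0$, is a coset $W$ of $\langle p\rangle$ with $e_W(aH)=e_W(H)p^k$. Let $N_p(a)$ be the sum of the sizes of the jumps of $a$ of type $p$.

\begin{lemma}\label{l:jump}
\begin{enumerate}
\item A letter $a$ has at most $|a|_*$ jumps, and on $U$ we have $\sigma(a,\cdot)=\sum_{p\in J}N_p(a)\la(p)+O(|a|_*)$.
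\item There is a set $\cN\subset\Ga$ of finite weight with the following property. Any $s$ distinct jumps $W_j$ of a letter $a$, of types $p_j$ and sizes $k_j$, can be ordered so that
\[
a=u_0p_1^{k_1}u_1\cdots p_s^{k_s}u_s,\qquad e_{W_j}(H)=u_0p_1^{k_1}\cdots u_{j-1},\qquad u_j\in\cN,
\]
and $\mu(a)=\sum\mu(u_j)+\sum\mu(p_j^{k_j})+O_s(1)$.
\item The set $\cK_p$ of pairs $(u,u')$ which arise in (2), with $s=1$, from jumps of type $p$ and size $k$ is nonempty and independent of $k>k_0$. For $(u,u')\in\cK_p$ and $k\to\infty$, uniformly on $U$, the map $up^ku'$ converges to a point $x_{u,u'}\in U$, and $k^{\beta_p}e^{-\ph(\sigma(up^ku',\cdot))}$ converges to a positive Lipschitz function $f_{u,u'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a relative geodesic from $e$ to $a$. By (R2), each jump $W$ contains an edge of it, with endpoints at bounded distance from $e_W(H)$ and $e_W(aH)$. Conversely, each syllable $p^k$ with $p\in J$ and $k$ large comes from a jump. Now Lemma \ref{l:add} and \eqref{eq:kappa} give (1), and they give (2) with $\cN=F\cN^1F$ for a finite set $F$.

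For (3), let $P=\langle p\rangle$, $a=up^ku'$ and $W=uP$. The conditions $e_W(H)=u$ and $e_W(aH)=up^k$ say that $e_P(u^{-1}H)=e=e_P(u'H)$. When they hold, \eqref{eq:S} and Lemma \ref{l:split} give
\begin{gather*}
e_H(aH)=e_H(uP),\qquad e_{aH}(H)=up^ke_{u'H}(P),\\
\Cut(H,aH)=\Cut(H,uP)\sqcup up^k\Cut(P,u'H).
\end{gather*}
So whether $a$ is a letter does not depend on $k$. By (R2), $\Cut(H,p^kH)=\emptyset$. Hence $Hp^kH$ contains a letter, and for large $k$ this letter has a jump of type $p$. Thus $\cK_p\ne\emptyset$. The limits exist by Lemma \ref{l:power}, because \eqref{eq:word} shows that $u\Pi_\alpha u'$ does not vanish on any line attached to a point of $U$.
\end{proof}

\subsection*{The transfer operator}
Suppose now that $\Pr(\ph)=0$, so that $w(\cA^n)\asymp1$. For a function $\Phi$ on $\cA\times U$, put $\|\Phi\|_1=\sum_aw(a)\|\Phi(a,\cdot)\|_{\Lip}$ and
\[
\mathsf L[\Phi]f(x)=\sum_{a\in\cA}e^{-\ph(\sigma(a,x))}\Phi(a,x)f(ax),\qquad\mathsf L=\mathsf L[1].
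\]
The norm of $\mathsf L[\Phi]$ on $\Lip(U)$ is $O(\|\Phi\|_1)$. The operator $\mathsf L$ maps the cone of positive functions with $t$-Lipschitz logarithm into the same cone with constant $t/2+O(1)$. Birkhoff's contraction theorem therefore gives a positive $f_*\in\Lip(U)$ and a probability measure $\nu$ on $U$, with $\nu(f_*)=1$, such that
\[
\mathsf L^n=\Pi+O(e^{-cn}),\qquad\text{where }\Pi f=\nu(f)f_*.
\]
The formula $\E\Phi=\nu(\mathsf L[\Phi]f_*)$ defines a probability measure $\mathbb P$ on $\cA\times U$, and $\mathbb P(\{a\}\times U)\asymp w(a)$. Put $\mathsf R=\sum_{n\ge0}(\mathsf L^n-\Pi)$. By perturbation theory \cite{HH}, if $\|\Phi\|_1$ is small, then $\mathsf L[1+\Phi]$ has a leading eigenvalue $\chi$, and
\begin{equation}\label{eq:pert}
\begin{gathered}
\mathsf L[1+\Phi]^n=\chi^n\bigl(\Pi+O(\|\Phi\|_1)+O(e^{-cn})\bigr),\\
\chi=1+\E\Phi+\nu(\mathsf L[\Phi]\,\mathsf R\,\mathsf L[\Phi]f_*)+O(\|\Phi\|_1^3).
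\end{gathered}
\end{equation}

\begin{lemma}\label{l:tail}
For $p\in J$ there is $c>0$ with $\mathbb P(N_p>t)\sim c\,t^{1-\beta_p}$. If $p\ne p'$ and $\beta_p,\beta_{p'}>2$, then $\E(N_pN_{p'})<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:jump}(2),(3) and dominated convergence, the expected number of jumps of type $p$ and size $k$ is asymptotic to $c_pk^{-\beta_p}$, where
\begin{equation}\label{eq:cp}
c_p=\sum_{(u,u')\in\cK_p}f_*(x_{u,u'})\,\nu(f_{u,u'})\in(0,\infty).
\end{equation}
The expected number of pairs of distinct jumps, of types $p,p'$ and sizes $k,k'$, is $O(k^{-\beta_p}k'^{-\beta_{p'}})$. This gives the second claim. It also shows that the expected number of pairs of jumps of type $p$ and size above $t/\log^2t$ is $o(t^{1-\beta_p})$. By Lemma \ref{l:exp}, there are at most $(\log t)^{3/2}$ jumps, except with probability $O(t^{-\infty})$. So outside an event of probability $o(t^{1-\beta_p})$, the variable $N_p$ is the size of the largest jump of type $p$, up to $o(t)$. The first claim follows.
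\end{proof}

Call $\ph\in\cD$ \emph{tame} if $\Pr(\ph)=0$ and $\beta_p>2$ for all $p\in J$. By Lemmas \ref{l:exp}--\ref{l:tail}, $\sigma$ then has a finite moment of some order greater than one. We put $\bs=\E\sigma$.

\begin{proposition}\label{p:convex}
\begin{enumerate}
\item Let $\sv\in\inte\cL$. There is $\ph\in\cD$ with $\sv\in\mathcal C_\ph$. Every such $\ph$ is tame and has $\ph(\sv)>0$.
\item If $\ph$ is tame, then $\mathcal C_\ph=\R_{\ge0}\bs+\sum_{p\in J}\R_{\ge0}\la(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The closed set $\cD$ contains large multiples of $\eta_0$ and does not contain $0$. Its elements are nonnegative on $\cL$, as one sees by summing over the powers of an element of $\Ga$. Hence $\ph(\sv)\gg\|\ph\|$ on $\cD$, so $\ph\mapsto\ph(\sv)$ attains a positive minimum. Let $\ph$ be a minimizer. By Lemma \ref{l:exp}, $\Pr((1-t)\ph)$ is finite for small $t>0$, and by convexity
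\begin{equation}\label{eq:scale}
\Pr((1-t)\ph)\le\Pr(\ph)+O(t).
\end{equation}
Minimality therefore forces $\Pr(\ph)=0$.

Suppose $\beta_p\le2$ for some $p\in J$. Then $\E\eta_0(\sigma)=\infty$ by Lemma \ref{l:tail}. For any $j>0$, apply \eqref{eq:pert} to $1+\Phi=e^{-t\min(\eta_0(\sigma),j)}$. This gives $\Pr(\ph+t\eta_0)\le-t\,\E\min(\eta_0(\sigma),j)+o(t)$. Thus $\Pr(\ph+t\eta_0)/t\to-\infty$ as $t\downarrow0$. By convexity and \eqref{eq:scale}, for any fixed $C$ we have $\ph+t(\eta_0-C\ph)\in\cD$ for small $t>0$. For $C>\eta_0(\sv)/\ph(\sv)$ this contradicts minimality.

(2) Let $\eta\in\fa^*$ satisfy $\eta(\la(p))\ge0$ for all $p\in J$. Then $\eta(\sigma(a,x))\ge-C|a|_*$. By Lemma \ref{l:exp}, H\"older's inequality and dominated convergence, $(e^{-t\eta(\sigma)}-1)/t\to-\eta(\sigma)$ in $\|\cdot\|_1$ as $t\downarrow0$. So \eqref{eq:pert} gives
\[
\Pr(\ph+t\eta)=-t\eta(\bs)+o(t).
\]
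For $\ph'\in\cD$ this applies to $\eta=\ph'-\ph$ and shows that $\eta(\bs)\ge0$. Hence $\mathcal C_\ph$ contains $\bs$ and the $\la(p)$, $p\in J$. Conversely, suppose $\eta$ is nonnegative on these vectors. For $\e>0$ and small $t>0$ we have $\ph+t(\eta+\e\eta_0)\in\cD$, so $\eta\ge0$ on $\mathcal C_\ph$. Farkas' lemma finishes the proof.
\end{proof}

\subsection*{Twisted operators}
Let $\ph$ be tame. For $\xi\in\fa^*$ and an irreducible unitary representation $\varpi$ of $M$, let $\mathsf L_{\xi,\varpi}=\mathsf L[e^{i\xi(\sigma)}\varpi(\vartheta)^{-1}]$, acting on vector-valued Lipschitz functions. It depends continuously on $\xi$. We write $\mathsf L_\xi$ when $\varpi$ is trivial.

\begin{lemma}\label{l:aper}
If $\xi\ne0$ or $\varpi(m(h))\ne\mathrm{Id}$, then $\mathsf L_{\xi,\varpi}$ has spectral radius less than one. Moreover, if $\xi(\la(\ga))$ depends only on the length of the word $\ga$, then $\xi=0$.
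\end{lemma}

\begin{proof}
The letters generate $\Ga$ as a group, so $\cA^+$ is Zariski dense. The Zariski closure of $\bigcup_n\cA^n\times\cA^n$ is a group. It contains the diagonal and $(ha,a)(a,a)^{-1}=(h,e)$, where $a$ is a letter. As $h$ is loxodromic, this group contains $G\times G$. We apply Theorem \ref{t:GR}(2) in $G\times G$ and obtain:
\begin{itemize}
\item[($*$)] a unitary character of $AM$ whose value at $\exp(\la(\ga))m(\ga)$ depends only on the length of the word $\ga$ is trivial on $AM^\circ$.
\end{itemize}
This proves the second claim.

Contraction gives $\|\mathsf L_{\xi,\varpi}^nf\|_{\Lip}\ll2^{-n}\|f\|_{\Lip}+\|f\|_\infty$. If the spectral radius is not less than one, there is thus an eigenfunction $f_*f$ with an eigenvalue $z$ of modulus one \cite{HH}. Let $U_0$ be the set where $\|f\|$ is maximal. Equality in the triangle inequality shows that $U_0$ is $\cA$-invariant and that
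\begin{equation}\label{eq:cob}
e^{i\xi(\sigma(a,x))}\varpi(\vartheta(a,x))^{-1}f(ax)=zf(x)\qquad(a\in\cA,\ x\in U_0).
\end{equation}
So the map $\mathsf s(x)m\mapsto\mathbb C\,\varpi(m)^{-1}f(x)$ is continuous and $\cA$-invariant on the preimage of $U_0$ in $G/AN$. It is constant on a minimal subset. By Theorem \ref{t:GR}(1), $\varpi(M^\circ)$ preserves a line. Since $M=M^\circ Z(M)$, the representation $\varpi$ is a character.

The set $U_0$ contains $\ga^+$ for every word $\ga$. By \eqref{eq:cob} and \eqref{eq:word}, $e^{i\xi(\la(\ga))}\varpi(m(\ga))^{-1}=z^n$ on $\cA^n$. By ($*$), $\xi=0$ and $\varpi$ is trivial on $M^\circ$. Then $\varpi(\vartheta(a,\cdot))=z^{-1}$ on the connected set $U$ for every letter $a$, and $\varpi(\vartheta(h,\cdot))=\varpi(m(h))$ on $\mathcal O$. Comparing the letters $a$ and $ha$ gives $\varpi(m(h))=1$.
\end{proof}

Let $J_0=\{p\in J:\beta_p\le3\}$. For $p\in J_0$ put $\sq_p(t)=1+it\,\E N_p-\E e^{itN_p}$. Lemma \ref{l:tail} and the theory of domains of attraction \cite[Chapter XVII]{Fel} give the following. The functions $\exp(-n\sq_p(t/b_p(n)))$ converge locally uniformly to the characteristic function of a nondegenerate stable law of index $\beta_p-1\in(1,2]$. Such a law has a bounded, continuous and everywhere positive density. Near $t=0$, the function $\operatorname{Re}\sq_p(t)$ is comparable to $|t|^{\beta_p-1}$ if $\beta_p<3$, and to $t^2\log(1/|t|)$ if $\beta_p=3$.

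\begin{lemma}\label{l:eig}
Let $\chi(\xi)$ be the leading eigenvalue of $\mathsf L_\xi$ for small $\xi$. There is a real quadratic form $\sq$, positive definite on the annihilator of $\{\la(p):p\in J_0\}$, such that
\[
\log\chi(\xi)=i\xi(\bs)-\sum_{p\in J_0}\sq_p(\xi(\la(p)))-\sq(\xi)+o(\|\xi\|^2).
\]
Consequently, for small $\xi$,
\begin{equation}\label{eq:eigbound}
-\log|\chi(\xi)|\gg\|\xi\|^2+\sum_{p\in J_0}\operatorname{Re}\sq_p(\xi(\la(p))).
\end{equation}
\end{lemma}

\begin{proof}
We have $\|e^{i\xi(\sigma)}-1-i\xi(\sigma)\|_1=o(\|\xi\|)$. By \eqref{eq:pert}, $\chi(\xi)-\E e^{i\xi(\sigma)}$ is a real quadratic form up to $o(\|\xi\|^2)$. Write $\sigma=\sum_pN_p\la(p)+\sigma^0$, where $\sigma^0$ has moments of all orders, and expand
\[
e^{i\xi(\sigma)}=\bigl(1+(e^{i\xi(\sigma^0)}-1)\bigr)\prod_{p\in J}\bigl(1+(e^{iN_p\xi(\la(p))}-1)\bigr).
\]
The variables $N_p\|\sigma^0\|$ and $N_pN_{p'}$, $p\ne p'$, are integrable. By dominated convergence, each term with at least two factors has expectation equal to a real quadratic form up to $o(\|\xi\|^2)$. The single factors coming from $\sigma^0$ and from $p\notin J_0$ have Taylor expansions of order two. Taking logarithms gives the expansion.

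Suppose that $\xi$ annihilates $\la(p)$ for all $p\in J_0$. Then $X=\xi(\sigma-\bs)$ is square integrable. With $f=f_*^{-1}\mathsf R\,\mathsf L[X]f_*\in\Lip(U)$, \eqref{eq:pert} gives
\[
2\sq(\xi)=\E X^2+2\E\bigl(Xf(ax)\bigr)=\E\bigl(X+f(ax)-f(x)\bigr)^2.
\]
The second equality holds because $x$ and $ax$ have the same law and $f(x)$ is the conditional expectation of $X+f(ax)$ given $x$. If $\sq(\xi)=0$, then $X+f(ax)-f(x)$ vanishes on $\cA\times\operatorname{supp}\nu$. The support of $\nu$ is $\cA$-invariant and so contains every $\ga^+$. Hence $\xi(\la(\ga))=n\xi(\bs)$ on $\cA^n$, and $\xi=0$ by Lemma \ref{l:aper}. Finally, \eqref{eq:eigbound} follows because $\operatorname{Re}\sq_p(t)/t^2\to\infty$ as $t\to0$.
\end{proof}

\section{A local limit theorem with large jumps}\label{s:llt}

Fix a tame $\ph$ and a vector $y\in\sum_{p\in J}\R_{\ge0}\la(p)$. For independent $S\subset J$, put
\[
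D_S(n)=\max_{\substack{S\subset I\subset J\\ I\text{ independent}}}n^{(r-|I|)/2}\prod_{p\in I\setminus S}b_p(n),\qquad
\Psi_S(n)=\frac{\prod_{p\in S}n^{1-\beta_p}}{D_S(n)},
\]
and let $\Psi(n)=\max_{S\in\cS(y)}\Psi_S(n)$. For $S\in\cS(y)$, either $\Psi_S=\Psi$ for large $n$, or $\Psi_S=o(\Psi)$. This section proves the following theorem.

\begin{theorem}\label{t:llt}
\begin{enumerate}
\item Uniformly for $\|z-n(\bs+y)\|\le n^{2/3}$,
\[
w\{\ga\in\cA^n:\|\mu(\ga)-z\|\le1\}\ll\Psi(n)\bigl(e^{-c|\ph(z-n\bs)|/\sqrt n}+n^{-1}\bigr).
\]
\item There is a continuous function $\mathsf g>0$ on $\fa$ such that, if $z_n=n(\bs+y)+\sqrt n\,\zeta+o(\sqrt n)$, $x\in U$ and $F\in C_c(U\times\fa)$, then
\[
\frac1{\Psi(n)}\sum_{\ga\in\cA^n}e^{-\ph(\sigma(\ga,x))}F(\ga x,\sigma(\ga,x)-z_n)\longrightarrow\mathsf g(\zeta)f_*(x)\int F\,d\nu\,du.
\]
\end{enumerate}
\end{theorem}

Call a Schwartz function \emph{band-limited} if its Fourier transform has compact support. We will use the following standard observation.
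\begin{itemize}
\item[(B)] If positive measures $\mathsf m_n$ satisfy $\int F\,d\mathsf m_n\to c\int F$ for all band-limited $F$, then they do so for all $F\in C_c$. The same implication then holds for complex measures $\mathsf m_n'$ with $|\mathsf m_n'|\le C\mathsf m_n$, with any limiting constant.
\end{itemize}
Indeed, fix a band-limited $F_0>0$. Given $F\in C_c$ and $\e>0$, there is a band-limited $F_1$ with $|F-F_0F_1|\le\e F_0$.

\subsection*{Fluctuations transverse to the jumps}
Put $\Delta=n^{1/4}$.

\begin{lemma}\label{l:quot}
Let $S$ be independent, $s=|S|$, and $E=\operatorname{span}\{\la(p):p\in S\}$.
\begin{enumerate}
\item Uniformly in $z$, we have $w\{\ga\in\cA^n:\operatorname{dist}(\mu(\ga),z+E)\le1\}\ll1/D_S(n)$.
\item There is a continuous $\mathsf g_S>0$ on $\fa$ with the following property. For $0\le j\le s$, fix $x_j\in U$ and positive $f_j\in\Lip(U)$. Let $n_0+\dots+n_s=n-s$ with $\min n_j\to\infty$, and let $z_n\in n\bs+\sqrt n\,\zeta+o(\sqrt n)+E$. Then for $F\in C_c(\fa/E)$,
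\[
\frac{D_S(n)}{\Delta^{r-s}}\sum_{\ga_j\in\cA^{n_j}}F\Bigl(\frac{\sum_j\sigma(\ga_j,x_j)-z_n}{\Delta}\Bigr)\prod_je^{-\ph(\sigma(\ga_j,x_j))}f_j(\ga_jx_j)
\]
converges to $\mathsf g_S(\zeta)\int F\cdot\prod_jf_*(x_j)\nu(f_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through $J_0$ in order of increasing $\beta_p$, and keep $\la(p)$ if it is not in the span of $E$ and the vectors already kept. Add further vectors to obtain a basis $(\mathsf e_l)$ of $\fa/E$. Put $b_l(n)=b_p(n)$ for a kept vector $\mathsf e_l=\la(p)$, and $b_l(n)=\sqrt n$ for an added vector. A greedy basis has maximal weight, so $\prod_lb_l(n)=D_S(n)$ for large $n$.

For $\xi\in E^\perp$, define $\xi_n\in E^\perp$ by $\xi_n(\mathsf e_l)=\xi(\mathsf e_l)/b_l(n)$. For $p\in J_0$, the vector $\la(p)$ is modulo $E$ a combination of kept vectors $\la(p')$ with $\beta_{p'}\le\beta_p$. So $b_p(n)\xi_n(\la(p))\to\xi(\la_p')$ for some $\la_p'\in\fa/E$, and $\la_p'=\la(p)$ if $\la(p)$ was kept. Also $\sqrt n\,\xi_n\to\xi'$, where $\xi'\in E^\perp$ agrees with $\xi$ on the added vectors and annihilates $\la(p)$ for all $p\in J_0$.

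By Lemma \ref{l:eig}, $e^{-in\xi_n(\bs)}\chi(\xi_n)^n$ converges to the characteristic function of $\sum_{p\in J_0}Z_p\la_p'+Z$. Here the $Z_p$ are stable, $Z$ is a nondegenerate Gaussian vector in the span of the added vectors, and they are all independent. The kept terms together with $Z$ have a bounded continuous positive density on $\fa/E$. Hence so does the whole sum.

For $1\le|t|\le\e b_p(n)$ we have $n\operatorname{Re}\sq_p(t/b_p(n))\gg|t|$. So \eqref{eq:eigbound} gives
\begin{equation}\label{eq:dom}
|\chi(\xi_n)|^n\ll e^{-c\|\xi\|}\qquad\text{when }\|\xi_n\|\le\e.
\end{equation}
The integral of $\|\mathsf L_\xi^n\|$ over $\{\xi\in E^\perp:\|\xi\|\le\e\}$ is therefore $O(1/D_S(n))$. Fourier inversion, applied to a positive function on $\fa/E$ whose transform is supported in this ball, gives (1).

In (2) we may take $F$ band-limited, by (B). The expression is then a constant times
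\[
D_S(n)\int_{E^\perp}\hat F(\Delta\xi)\,e^{-i\xi(z_n)}\prod_j\mathsf L_\xi^{n_j}f_j(x_j)\,d\xi.
\]
Substitute $\xi_n$ for $\xi$. We have $\Delta\xi_n\to0$ and $\xi_n(z_n-n\bs)\to\xi'(\zeta)$. By \eqref{eq:pert}, \eqref{eq:dom} and dominated convergence, the limit has the stated form. Up to a constant, $\mathsf g_S(\zeta)$ is the above density at the component of $\zeta$ along the added vectors.
\end{proof}

\subsection*{Large jumps}
A jump of a word is a jump of one of its letters, together with the position of that letter. Fix $\tau\in(0,1)$ with $\tau(\beta_p-1)>1$ for all $p\in J$. Call a jump \emph{large} if its size exceeds $n^\tau$.

\begin{lemma}\label{l:ld}
There is a sequence $\e_n\to0$, with $n\e_n\to\infty$, such that the following hold uniformly for $k\le n$.
\begin{enumerate}
\item The words in $\cA^k$ with at least $j$ large jumps have weight $O_j(n^{-cj})$.
\item Outside a subset of $\cA^k$ of weight $O(n^{-\infty})$, all letters $a$ of $\ga$ satisfy $|a|_*\le\log^2n$, and
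\[
\Bigl\|\mu(\ga)-k\bs-\sum_{\text{large jumps}}(\text{size})\cdot\la(\text{type})\Bigr\|\le\e_nn.
\]
\item For large $n$, we have $\sum_{\ga\in\cA^k}w(\ga)\exp\bigl(|\ph(\mu(\ga)-k\bs)|/\sqrt n\bigr)\ll1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $j$ large jumps and factor the letters containing them by Lemma \ref{l:jump}(2). Each jump has at most $n$ positions, and summing over its size gives a factor $O(n^{\tau(1-\beta_p)})$. All other factors have bounded total weight.

(2) The first assertion follows from Lemma \ref{l:exp}. Let $\sigma^\flat(a,x)$ be $\sigma(a,x)$ minus the sum of $(\text{size})\cdot\la(\text{type})$ over the large jumps of $a$. If $|a|_*\le\log^2n$, then $\|\sigma^\flat\|\ll n^\tau\log^2n$. Fix $\eta\in\fa^*$, and put $t=n^{-(1+\tau)/2}$ and $1+\Phi=\mathbf 1_{|a|_*\le\log^2n}\,e^{t\eta(\sigma^\flat)}$. By dominated convergence, $\Phi/t\to\eta(\sigma)$ in $\|\cdot\|_1$. So the eigenvalue in \eqref{eq:pert} is $\exp(t\eta(\bs)+o(t))$. Consider the words which satisfy the first assertion and along which the sum of $\eta(\sigma^\flat-\bs)$ exceeds $\e n$. By Markov's inequality their weight is $O(e^{-\e nt/2})$. Let $\eta$ run through a basis and its negative, and let $\e\to0$ slowly.

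(3) Put $1+\Phi=e^{\pm\ph(\sigma-\bs)/\sqrt n}$. By Lemma \ref{l:exp}, $\|\Phi\|_1=O(n^{-1/2})$ and $\E\Phi=O(1/n)$. So the eigenvalue is $1+O(1/n)$.
\end{proof}

Choose $j_0$ so large that the words of length $n$ with more than $j_0$ large jumps have weight $O(\Psi(n)/n)$. Call $\ga\in\cA^n$ \emph{good} if it has at most $j_0$ large jumps and satisfies the conclusions of Lemma \ref{l:ld}(2). For $S\in\cS(y)$, write $y=\sum_{p\in S}y_p^S\la(p)$. Fix a small $c_0>0$, less than half of every $y_p^S$. An \emph{$S$-marking} of $\ga\in\cA^n$ is a choice, for each $p\in S$, of a jump of type $p$ and size at least $c_0n$.

\begin{lemma}\label{l:exist}
If $c_0$ is small and $n$ is large, every good word with $\|\mu(\ga)-n(\bs+y)\|\le2n^{2/3}$ has an $S$-marking for some $S\in\cS(y)$.
\end{lemma}

\begin{proof}
Let $nt_p$ be the total size of the large jumps of type $p$. Then $\sum t_p\la(p)=y+o(1)$. Since $\eta_0(\la(p))>0$, the vector $(t_p)$ is bounded. So it is at distance $o(1)$ from the compact polytope $\{t\in\R_{\ge0}^J:\sum t_p\la(p)=y\}$. The vertices of this polytope are the vectors $(y^S_p)$, $S\in\cS(y)$. Hence for some $S$ we have $t_p\ge y_p^S/\#\cS(y)-o(1)$ for all $p\in S$. As there are at most $j_0$ large jumps, the claim follows.
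\end{proof}

Deleting from a marked word the letters which contain marks leaves at most $s+1$ possibly empty subwords, where $s=|S|$. We call them \emph{blocks}. A marked word is \emph{degenerate} if
\begin{enumerate}
\item[(a)] it has an unmarked large jump; or
\item[(b)] two marks lie in the same letter, or some block has length less than $\sqrt n$; or
\item[(c)] some block $\ga'\in\cA^k$ has $\|\mu(\ga')-k\bs\|>3\e_nn$.
\end{enumerate}

\begin{lemma}\label{l:upper}
Consider the $S$-marked words of length $n$ with $\|\mu(\ga)-z\|\le1$. Uniformly in $z\in\fa$:
\begin{enumerate}
\item their total weight is $O(\Psi_S(n))$;
\item the good ones have weight $O(\Psi_S(n)e^{-c|\ph(z-n\bs)|/\sqrt n})$;
\item the degenerate ones have weight $o(\Psi_S(n))$;
\item for each $\e>0$ there are finite sets $\cK_p'\subset\cK_p$ such that the nondegenerate ones in which some mark has its pair $(u,u')$ outside $\cK_p'$ have weight at most $\e\Psi_S(n)$.
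\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(n^s)$ choices for the positions and the order of the marks. Fix one. Factor the marked letters by Lemma \ref{l:jump}(2), and divide a longest block into two halves, each of length $\gg n$. The word is now a product of boundedly many factors: subwords, elements of $\cN$, and the powers $p^{k_p}$, $p\in S$. These factors determine the marked word. Along the factorization, $\mu$ is additive and $w$ is multiplicative up to constants.

Sum first over the sizes $k_p$, with the other factors fixed. By independence of $S$ and \eqref{eq:kappa}, only $O(1)$ choices satisfy $\|\mu(\ga)-z\|\le1$, and each has weight $O(\prod_{p\in S}n^{-\beta_p})$. Since $k_p\ge c_0n$, this needs the Cartan projections of the other factors to have their sum within $O(1)$ of $z-\sum_p\kappa(p)\log k_p+E$. We split each $k_p$ into ranges $2^jc_0n\le k_p<2^{j+1}c_0n$. On each range $\log k_p$ is constant up to $O(1)$, and the weight gains the summable factor $2^{-j\beta_p}$. Next sum over one of the two halves. By Lemma \ref{l:quot}(1), this gives a factor $O(1/D_S(n))$. Each remaining factor has bounded total weight. This proves (1).

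Either half may be used in the second step. So a condition imposed on any one subword, or on any one factor from $\cN$, multiplies the bound by the weight of the factors satisfying it. This proves (4), since $w(\cN)<\infty$.

For a good word, the marked letters contribute $O(\log^2n)$ to $\ph(\mu(\ga))$. So if $|\ph(z-n\bs)|\ge\sqrt n$, one of the subwords $\ga'\in\cA^k$ has $|\ph(\mu(\ga')-k\bs)|\gg|\ph(z-n\bs)|$. Now Lemma \ref{l:ld}(3) gives (2).

For (3), in case (a) treat the extra jump as a further mark, and sum over its size last. This multiplies the bound by $O(n^{1+\tau(1-\beta_p)})=o(1)$. In case (b) there are only $O(n^{s-1/2})$ choices of positions. In case (c) one of the subwords deviates by more than $\e_nn$, and such subwords have weight $o(1)$ by Lemma \ref{l:ld}(1),(2).
\end{proof}

\subsection*{Proof of Theorem \ref{t:llt}}
The words which are not good have weight $O(\Psi(n)/n)$. So (1) follows from Lemmas \ref{l:exist} and \ref{l:upper}(2).

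For (2), fix a positive $f\in\Lip(U)$ and consider the measures
\[
\mathsf m_n=\frac1{\Psi(n)}\sum_{\ga\in\cA^n}e^{-\ph(\sigma(\ga,x))}f(\ga x)\,\delta_{\sigma(\ga,x)-z_n}
\]
on $\fa$. It suffices to show that they converge vaguely to $\mathsf g(\zeta)f_*(x)\nu(f)\,du$.

\smallskip\noindent\emph{Step 1: windows of size $\Delta$.} We show that for $F\in C_c(\fa)$,
\begin{equation}\label{eq:meso}
\Delta^{-r}\int F(u/\Delta)\,d\mathsf m_n(u)\longrightarrow\mathsf g(\zeta)f_*(x)\nu(f)\int F.
\end{equation}
The window is covered by $O(\Delta^r)$ unit balls. Among all markings of a word, for all $S$, at most one leaves no large jump unmarked. By Lemmas \ref{l:exist} and \ref{l:upper}(3), we may therefore sum over marked words instead of words, and we may include or omit degenerate ones at will.

Fix $S$, fix positions for which (b) does not occur, and fix a pair in $\cK_p$ for each mark. The word is
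\[
\ga=\ga_0a_1\ga_1\cdots a_s\ga_s,\qquad a_j=u_jp_j^{k_j}u_j',
\]
where $\ga_j\in\cA^{n_j}$ and $k_j\ge c_0n$ are arbitrary. In the window, $k_j=O(n)$. Put $f_0=f$ and $x_s=x$, and for $1\le j\le s$ put $f_j=f_{u_j,u_j'}$ and $x_{j-1}=x_{u_j,u_j'}$. Lemma \ref{l:jump}(3) and the uniform Lipschitz bounds give
\begin{align*}
e^{-\ph(\sigma(\ga,x))}f(\ga x)&=(1+o(1))\prod_{j=1}^sk_j^{-\beta_{p_j}}\prod_{j=0}^se^{-\ph(\sigma(\ga_j,x_j))}f_j(\ga_jx_j),\\
\sigma(\ga,x)&=\sum_{j=0}^s\sigma(\ga_j,x_j)+\sum_{j=1}^sk_j\la(p_j)+O(\log n).
\end{align*}
Both errors are negligible, by Lemma \ref{l:upper}(1) and the uniform continuity of $F$. For blocks not satisfying (c), the window forces $k_j=(y^S_{p_j}+o(1))n$. We may then replace $k_j^{-\beta_{p_j}}$ by $(y^S_{p_j}n)^{-\beta_{p_j}}$ and sum over all $(k_j)\in\Z^s$. This is a Riemann sum. Up to a negligible error it replaces $F$ by $\Delta^s\bar F$, where
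\[
\bar F(u)=\int_{\R^S}F\Bigl(u+\sum_{p\in S}t_p\la(p)\Bigr)dt,\qquad\bar F\in C_c(\fa/E).
\]
The blocks satisfying (c) can now be restored at negligible cost, by the argument with two halves in Lemma \ref{l:upper}. Lemma \ref{l:quot}(2) evaluates the sum over the blocks, uniformly in the positions. There are $(1+o(1))n^s$ positions, and Lemma \ref{l:upper}(4) allows us to sum over the pairs. With $c_p$ as in \eqref{eq:cp}, we obtain \eqref{eq:meso} with
\[
\mathsf g(\zeta)=\sum_{S\in\cS(y),\ \Psi_S=\Psi}\mathsf g_S(\zeta)\prod_{p\in S}c_p\,(y_p^S)^{-\beta_p}.
\]

\smallskip\noindent\emph{Step 2: windows of size one.} By (B), it is enough to test $\mathsf m_n$ against a band-limited $F$. Choose a band-limited $F_1$ with $\hat F_1=1$ near $0$, and put $F_n(u)=\int F(u')F_1(u-u'/\Delta)\,du'$. The function $\Delta^{-r}F_n(\cdot/\Delta)$ has Fourier transform $\hat F(\xi)\hat F_1(\Delta\xi)$, which agrees with $\hat F(\xi)$ for $\|\xi\|\le c/\Delta$. By Lemma \ref{l:aper} and \eqref{eq:eigbound}, $\|\mathsf L_\xi^n\|\ll e^{-cn\|\xi\|^2}$ on the support of $\hat F$. Since $n/\Delta^2=\sqrt n$ and $1/\Psi$ grows polynomially,
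\[
\int F\,d\mathsf m_n=\Delta^{-r}\int F_n(u/\Delta)\,d\mathsf m_n(u)+O(n^{-\infty}).
\]
The functions $F_n$ converge uniformly to $(\int F)F_1$ and decay rapidly, uniformly in $n$. By part (1), $\mathsf m_n$ gives bounded mass to unit balls within $n^{2/3}/2$ of the origin, and its total mass grows polynomially. We may therefore truncate $F_n$ and apply \eqref{eq:meso}. As $\int F_1=1$, this proves (2). \qed

\section{Jordan and Cartan projections in tubes}\label{s:count}

Fix $\sv\in\inte\cL$ and $\ph\in\cD$ with $\sv\in\mathcal C_\ph$. By Proposition \ref{p:convex}, $\ph$ is tame and $\sv=t(\bs+y)$ with $t>0$ and $y\in\sum_{p\in J}\R_{\ge0}\la(p)$. Moreover $t\ph(\bs)=\ph(\sv)>0$. Put $\sv_0=t\bs$. Then \eqref{eq:Q} reads $Q_\sv(T)=1/(\sqrt T\,\Psi(T))$. We write $Q=Q_\sv$.

\subsection*{Summing over the length}

\begin{proposition}\label{p:renew}
There is $c_\sv>0$ such that for $x\in U$ and $F\in C_c(U\times\fa)$,
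\begin{equation}\label{eq:renew}
Q(T)\sum_{\ga\in\cA^+}e^{-\ph(\sigma(\ga,x))}F(\ga x,\sigma(\ga,x)-T\sv)\longrightarrow c_\sv f_*(x)\int F\,d\nu\,du.
\end{equation}
Words whose length differs from $tT$ by more than $T^{3/5}$ contribute $O(T^{-\infty})$. If the factor $\tr\varpi(\vartheta(\ga,x))$ is inserted, where $\varpi$ is irreducible and $\varpi(m(h))\ne\mathrm{Id}$, then the limit is $0$. Finally,
\begin{equation}\label{eq:renewbound}
w\{\ga\in\cA^+:\|\mu(\ga)-z\|\le1\}\ll1/Q(T)\qquad\text{for }\|z-T\sv\|\le\sqrt T.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|z-T\sv\|\le\sqrt T$. By \eqref{eq:pos}, only lengths $n=O(T)$ contribute. We have $\ph(z-n\bs)=(tT-n)\ph(\bs)+O(\sqrt T)$. So Lemma \ref{l:ld}(3) disposes of the lengths with $|n-tT|>T^{3/5}$. Summing Theorem \ref{t:llt}(1) over the other lengths gives \eqref{eq:renewbound}. It also shows that the lengths with $|n-tT|>C\sqrt T$ contribute $O(e^{-cC})+o(1)$ to \eqref{eq:renew}. If $(tT-n)/\sqrt n\to s$, then $T\sv=n(\bs+y)+\sqrt n\,s(\bs+y)+o(\sqrt n)$. Theorem \ref{t:llt}(2) now gives \eqref{eq:renew} with
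\[
c_\sv=\lim_{T\to\infty}\frac{Q(T)}{Q(tT)}\cdot\int_\R\mathsf g(s(\bs+y))\,ds\in(0,\infty).
\]
In the twisted case, $\|\mathsf L^n_{\xi,\varpi}\|$ decays exponentially, uniformly on compact sets of $\xi$, by Lemma \ref{l:aper}. By Fourier inversion and (B), the twisted version of Theorem \ref{t:llt}(2) holds with limit $0$. We sum over $n$ as before.
\end{proof}

\subsection*{Jordan projections and holonomies}
Let $F\in C_c(\fa)$. Choose a finite partition of unity $(f_j)$ on $U$ with supports of diameter less than $\e$, and points $x_j\in\operatorname{supp}f_j$. For $\ga\in\cA^n$, the point $\ga x_j$ is within $O(2^{-n})$ of $\ga^+$. Hence $\sum_jf_j(\ga x_j)=1+o(1)$ as $n\to\infty$. If $f_j(\ga x_j)\ne0$ and $n$ is large, then \eqref{eq:word} shows that $(\sigma,\vartheta)(\ga,x_j)$ is within $O(\e)$ of $(\la(\ga),m(\ga))$. Apply Proposition \ref{p:renew} to each $f_j\otimes F$ at $x_j$, and let $\e\to0$. Since $\sum_jf_*(x_j)\nu(f_j)\to1$, we get
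\begin{equation}\label{eq:per}
T\,Q(T)\sum_{n\ge1}\frac1n\sum_{\ga\in\cA^n}e^{-\ph(\la(\ga))}F(\la(\ga)-T\sv)\longrightarrow\frac{c_\sv}t\int F.
\end{equation}
The limit is $0$ if $\tr\varpi(m(\ga))$ is inserted and $\varpi(m(h))\ne\mathrm{Id}$.

By Proposition \ref{p:free}, the double sum counts exactly once each conjugacy class of a word which is not a power of a shorter word. The remaining classes and words with $\la(\ga)=T\sv+O(1)$ are $O(e^{(1-c)\ph(\sv)T})$ in number:
\begin{itemize}
\item Only $O(1)$ of these classes meet a member of $\cP^+$.
\item The other classes containing no word have representatives in $\cN^0$ with $\mu(\ga)=T\sv+O(1)$, by Lemma \ref{l:exc}. By Lemma \ref{l:exp}, $\sum_{\ga\in\cN^0}e^{-(1-c)\ph(\mu(\ga))}<\infty$.
\item If the word $\ga$ equals $\ga_0^k$ with $k\ge2$, then $\ph(\mu(\ga_0))\le\ph(\sv)T/2+O(1)$, and each $\ga_0$ admits $O(1)$ exponents $k$. By convexity and $\ph(\bs)>0$, together with the fact that $\ph(\mu(\cdot))$ is bounded below on words, we have $\Pr(\frac32\ph)<0$. So there are $O(e^{3\ph(\sv)T/4})$ such $\ga_0$.
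\end{itemize}
Thus the double sum in \eqref{eq:per} may be replaced by a sum over $[\Ga]$.

The resulting statement does not involve $h$. Let $\varpi$ be an irreducible representation of $M$ which is nontrivial on $M_\Ga$. Then $\varpi(m(\ga))\ne\mathrm{Id}$ for some loxodromic $\ga$, and we may choose $h$ to be a root of $\ga$. Hence the sum over $[\Ga]$ twisted by $\tr\varpi(m(\ga))$ is of smaller order than the untwisted one. Since $M_\Ga$ is normal, $\int_{M_\Ga}\tr\varpi=0$ as well. If $\varpi$ is trivial on $M_\Ga$, then $\tr\varpi(m(\ga))=\dim\varpi=\int_{M_\Ga}\tr\varpi$ for all $\ga$. By the Peter--Weyl theorem, the holonomies equidistribute in $M_\Ga$ jointly with the Jordan projections. Replacing $F$ by $Fe^{\ph}$ and approximating indicator functions gives \eqref{eq:jordan}, with $c_1=c_\sv/t$ and with $\ph(\sv)$ in place of $\psi_\Ga(\sv)$.

\subsection*{Cartan projections}
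By Proposition \ref{p:free}, each element of $\Ga\setminus H$ is uniquely of the form $h^k\ga h^l$, where $k,l\in\Z$ and $\ga$ belongs to the set $\cA^+_0$ of words with first letter in $h^{R+1}\cB$. Put $\tau_{k,l}(\ga)=\mu(h^k\ga h^l)-\sigma(\ga,h^+)$. By \eqref{eq:hbh},
\begin{equation}\label{eq:tau}
\tau_{k,l}(\ga)=\mu(h^k)+\mu(h^l)+O(1)\qquad(\ga\in\cA_0^+).
\end{equation}
Fix $k,l$, let $\pm$ be the sign of $l$, and write $\ga=\ga_1\ga'\ga_2$ with $\ga_1,\ga_2\in\cA^q$. Apply (L3) to $g=h^k\ga_1\ga'$, $g'=\ga_2h^l$ and $x=h^\pm$. As $\ga_2h^\pm$ is within $O(2^{-q})$ of $\ga_2h^+$, we obtain
\[
\tau_{k,l}(\ga)=\sigma(h^k,\ga h^\pm)+\mu(\ga_2h^l)-\sigma(\ga_2,h^+)+O(2^{-q}).
\]
So $\ga_1$ and $\ga_2$ determine $\tau_{k,l}(\ga)$ up to $O(2^{-q})$.

Let $F\in C_c(\fa)$ be nonnegative. Applying \eqref{eq:renew} to $\ga'$ at the point $\ga_2h^+$ gives
\[
Q(T)\sum_{\ga\in\ga_1\cA^+\ga_2}e^{-\ph(\sigma(\ga,h^+))}F(\sigma(\ga,h^+)-T\sv)\longrightarrow c(\ga_1,\ga_2)\int F,
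\]
where $c(\ga_1,\ga_2)=c_\sv\,\nu(e^{-\ph(\sigma(\ga_1,\cdot))})\,e^{-\ph(\sigma(\ga_2,h^+))}f_*(\ga_2h^+)>0$. The sum of these constants over $\cA^q\times\cA^q$ is $c_\sv f_*(h^+)$, which is the constant for the unrestricted sum. By Scheff\'e's lemma, the convergence holds in $\ell^1(\cA^q\times\cA^q)$. We may therefore replace the bounded function $\tau_{k,l}$ by a constant on each set $\ga_1\cA^+\ga_2$, sum over $(\ga_1,\ga_2)$, and let $q\to\infty$. This gives $c_{k,l}>0$, independent of $F$, with
\[
Q(T)\sum_{\ga\in\cA_0^+}w(h^k\ga h^l)\,F(\mu(h^k\ga h^l)-T\sv)\longrightarrow c_{k,l}\int F.
\]
By \eqref{eq:tau} and \eqref{eq:renewbound}, the left side is $O(w(h^k)w(h^l))$ when $|k|+|l|\le c\sqrt T$. It is always $O(T\,Q(T)\,w(h^k)w(h^l))$, because only words of length $O(T)$ contribute. Since $w(h^k)$ decays exponentially in $|k|$, we can sum over $k$ and $l$. This gives \eqref{eq:cartan}, with $c_2=\sum c_{k,l}$ and with $\ph(\sv)$ in place of $\psi_\Ga(\sv)$.

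\subsection*{Proofs of Theorems \ref{t:form} and \ref{t:main}}
The Cartan asymptotic just proved shows that $\psi_\Ga(\sv)\ge\ph(\sv)$. Every form $\ph'$ with $\sum e^{-\ph'(\mu(\ga))}<\infty$ dominates $\psi_\Ga$, and $\ph$ is a limit of such forms. Hence $\psi_\Ga(\sv)=\ph(\sv)$. The dependence of \eqref{eq:cartan} on $B$ determines $\ph$, so $\ph$ is unique. Two choices of $\sv_0$ differ by a vector which lies both in $\sum_{p\in J}\R_{\ge0}\la(p)\subset\fa^+$ and in its negative, so $\sv_0$ is unique. The remaining claims are in Proposition \ref{p:convex}. \qed

\subsection*{Proof of Corollary \ref{c:tubes}}
Translated by $-T\sv$, the truncated tube differs from $\R_{\le0}\sv+\mathsf K$, on any bounded set, only in a layer of thickness $O(1/T)$. Theorem \ref{t:main} thus handles the part of the tube within a fixed distance $j_1$ of its end. By Theorem \ref{t:main} at time $T-j$, the slice of length one at distance $j$ from the end contributes $O((1+j)^Ce^{-\ph(\sv)j})$ times the main term. For bounded $T-j$ we use that a bounded set contains the Jordan projections of only finitely many classes in $[\Ga]$, by Lemma \ref{l:exc}. Now let $j_1\to\infty$. \qed

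\section{Applications to correlations of spectra}\label{s:app}

\subsection*{Proof of Theorem \ref{t:corr}}
Following \cite{CO}, identify $\Ga$ with its image in $G=\prod G_i$ under $(\rho_1,\dots,\rho_d)$. Identify $\fa$ with $\R^d$, so that $\la$ and $\mu$ are the length and displacement vectors. The group $\Ga$ is factorwise relatively Anosov. If it were not Zariski dense, Goursat's lemma would give an isomorphism $G_i\to G_j$ intertwining $\rho_i$ and $\rho_j$ for some $i\ne j$, and $\cL_\rho$ would lie in a hyperplane. So $\Ga$ is Zariski dense, with limit cone $\cL_\rho$. The group $M=\prod M_i$ is connected, so $M_\Ga=M$. Theorem \ref{t:main} with $B=\prod[0,\e_i]$ gives both asymptotics, with $\delta_\rho=\psi_\Ga$.

The forms $\ph_i(u)=\delta_iu_i$ belong to $\cD$, so $\delta_\rho(\sv)\le\delta_iv_i$. By the uniqueness in Theorem \ref{t:form}, equality holds for at most one $i$. This gives the strict inequality for $d\ge2$. \qed

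\subsection*{Proof of Theorem \ref{t:pairs}}
If $s\ph_i\in\cD$, then $\Pr(s'\ph_i)<0$ for all $s'>s$ by \eqref{eq:pos}, so the series of $s'\ph_i$ over $\Ga$ converges. Thus $s\ph_i\in\cD$ if and only if $s\ge1$. By \eqref{eq:scale}, $\Pr(\ph_i)=0$. For $\ph=\ph_i$, the set $J$ consists of the $p\in\cJ$ with $\rho_i(p)$ parabolic. For these $p$, the vector $\la(p)$ lies on the $i'$-th coordinate axis, and $\mathsf d(\rho_i(p)^ko_i,o_i)=2\log k+O(1)$. So $\beta_p=2\delta_i$.

Suppose that $i$ is singular. Then $\ph_i$ is tame and $J\ne\emptyset$. By Proposition \ref{p:convex}(2), $\mathcal C_{\ph_i}=\{v_{i'}\ge s_iv_i\ge0\}$, where $s_i=\bs_{i'}/\bs_i>0$. Theorem \ref{t:llt}(2) with $y=0$ provides, for every $\zeta$ and all large $n$, a word with $\la(\ga)=n\bs+\sqrt n\,\zeta+O(1)$. Therefore every nonzero form which is nonnegative on $\cL_\rho$ is positive at $\bs$. Hence $\bs\in\inte\cL_\rho$, and the cone $\{v_{i'}\ge s_iv_i>0\}$ lies in $\inte\cL_\rho$. On this cone $\delta_\rho=\ph_i$.

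Independent subsets of $J$ have at most one element. If $v_{i'}>s_iv_i$, then $\cS(\sv-\sv_0)$ consists of the singletons, and \eqref{eq:Q} gives $Q_\sv(T)=T^{2\delta_i-1}$. If $v_{i'}=s_iv_i$, then $\sv=\sv_0$ and $Q_\sv(T)=b_p(T)$, as claimed.

Finally, let $\sv\in\inte\cL_\rho$ be arbitrary, with form $\ph$. If $J=\emptyset$, then $Q_\sv(T)=T^{1/2}$. Otherwise take $p\in J$, and let $i$ be the index for which $\rho_i(p)$ is parabolic. Then $\ph$ is a multiple of $\ph_i$, and $\ph=\ph_i$ by minimality. Theorem \ref{t:form} gives $2\delta_i=\beta_p>2$. So $i$ is singular and $\sv\in\mathcal C_{\ph_i}$, which is the case already treated. \qed

\end{document}
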